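\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pop}{\mathsf{Pop}}
\newcommand{\Camb}{\mathrm{Camb}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{Extremal Pop-Stack Images and Orbits in Cambrian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

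\begin{abstract}
Each Coxeter element $c$ of a finite irreducible Coxeter group $W$ determines a Cambrian lattice $\mathrm{Camb}_c$. Barnard, Defant, and Hanson conjectured that in type $A$, the image of the pop-stack operator on $\mathrm{Camb}_c$ is smallest when $c$ is linear and largest when $c$ is bipartite. We prove this conjecture and extend it to every $W$. We give a type-uniform formula for the descent polynomial of the image, show that the bipartite Coxeter elements are the only ones that maximize this polynomial coefficientwise, and find a smallest image in each type. We also characterize the elements with forward orbits of maximum size in every Cambrian lattice of type $A$. In the bipartite case, we list these elements explicitly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Cambrian Lattices}
Let $(W,S)$ be a finite irreducible Coxeter system of rank $n$ with Coxeter graph $\Gamma$. A \dfn{Coxeter element} is a product $c$ of the elements of $S$ in some order. We identify $c$ with the orientation of the tree $\Gamma$ that has an arrow $s\to t$ when $s$ and $t$ are adjacent and $s$ precedes $t$ in $c$. Write $s\leq_c t$ if there is a directed path from $s$ to $t$, and let $F(c)$ be the set of vertices that are neither sources nor sinks. We call $c$ \dfn{bipartite} if $F(c)=\emptyset$, and we call $c$ \dfn{linear} if it orients $\Gamma$ as a directed path.

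Reading \cite{ReadingCambrian,ReadingClusters,ReadingSortable} associated to $c$ the \dfn{Cambrian lattice} $\Camb_c$, which is the set of $c$-sortable elements of $W$ under the right weak order. A linear Coxeter element of $A_n$ yields a Tamari lattice. The number of elements of $\Camb_c$ does not depend on $c$, but the isomorphism type does. This article concerns a statistic that detects the difference.

\subsection{Pop-Stack Operators}
For $w\in\Camb_c$, let $\Pop_c(w)$ be the meet of $w$ with all of the elements that $w$ covers. This defines the \dfn{pop-stack operator} of $\Camb_c$. The \dfn{forward orbit} of $w$ is $\Orb_c(w)=\{w,\Pop_c(w),\Pop_c^2(w),\ldots\}$. We record the image of $\Pop_c$ in the polynomial
\[\II_c(q)=\sum_{w\in\Pop_c(\Camb_c)}q^{|\Des(w)|},\]
where $\Des(w)$ is the set of right descents of $w$. By work of Defant and Williams \cite{Semidistrim}, $q^n\II_c(1/q)$ counts the facets of the canonical join complex of $\Camb_c$ by size.

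Hong \cite{Hong} computed $\II_c(q)$ for Tamari lattices, where $\II_c(1)$ is a Motzkin number, and Choi and Sun \cite{ChoiSun} did so for Tamari lattices of type $B$. Barnard, Defant, and Hanson \cite{BDH} characterized the image for all $W$ and $c$ and enumerated it for bipartite Coxeter elements of $A_n$. They then conjectured \cite[Conjecture~10.1]{BDH} that every Coxeter element $c$ of $A_n$ satisfies
\begin{equation}\label{eq:conjecture}
|\Pop_{c^\to}(\Camb_{c^\to})|\leq|\Pop_c(\Camb_c)|\leq|\Pop_{c^\times}(\Camb_{c^\times})|,
\end{equation}
where $c^\to$ is linear and $c^\times$ is bipartite. To our knowledge, both inequalities have remained open.

The same authors proved that the largest forward orbits in $\Camb_c$ have size equal to the Coxeter number of $W$. Let $\Upsilon_c$ be the set of elements whose forward orbits have this size. For Tamari lattices, Defant \cite{DefantMeeting} showed that $|\Upsilon_c|$ is a Catalan number. For a bipartite Coxeter element of $A_n$, the description of $\Upsilon_c$ is the subject of a second conjecture in \cite[Section~10]{BDH}.

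Our approach has parallels in the work of Ajran and Defant \cite{AjranDefant} on ornamentation lattices, which generalize Tamari lattices in another direction. They describe the image of the pop-stack operator by forbidding \emph{hugs}. Some hugs take place inside the tree, and the others involve an imaginary node that encodes the boundary. Once the interior hugs are gone, each downward cover deletes a single node. Later iterates can then be followed one node at a time, and a rank function bounds how long a node survives.

In a Cambrian lattice, the two kinds of hugs correspond to the two conditions in the earlier characterization from \cite{BDH} (Theorem~\ref{thm:BDH} below), and single nodes correspond to single inversions. We keep the interior condition and switch the boundary condition on one root at a time. The interior condition by itself gives a count that is independent of $c$, so the dependence on $c$ is confined to $n$ boundary roots. For orbits, we follow Ajran and Defant in using a rank function; ours drops by exactly $1$ at each step after the first.

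\subsection{Main Results}
For polynomials $f$ and $g$, write $f\prec g$ if $g-f$ is nonzero and has nonnegative coefficients. Our first theorem implies \eqref{eq:conjecture} and identifies the cases of equality.

\begin{theorem}\label{thm:extremal}
Let $c$ be a Coxeter element of a finite irreducible Coxeter group.
\begin{enumerate}[(i)]
\item If $c^\times$ is bipartite, then $\II_c=\II_{c^\times}$ if $c$ is bipartite, and $\II_c\prec\II_{c^\times}$ otherwise.
\item Suppose $\Gamma$ is a path. If $c'$ is a Coxeter element with $F(c')\subsetneq F(c)$, then $\II_c\prec\II_{c'}$. In particular, if $c^\to$ is linear, then $\II_c=\II_{c^\to}$ if $c$ is linear, and $\II_{c^\to}\prec\II_c$ otherwise.
\end{enumerate}
\end{theorem}

In types $D$ and $E$, the graph $\Gamma$ consists of three legs attached to a branch vertex, and there is no linear Coxeter element. The following theorem provides a replacement.

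\begin{theorem}\label{thm:DE}
Let $W$ be of type $D$ or $E$. The minimum of $|\Pop_c(\Camb_c)|$ is attained by directing all edges of one longest leg toward the branch vertex and all other edges away from it.
\end{theorem}

Both theorems rest on an explicit formula. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. Let $\mu(J)$ be the polynomial in $q$ that counts, by reflection length, the noncrossing partitions of $W_J$ whose square is the identity (see Section~\ref{sec:basics}). For $A\subseteq S$, let $\overline A$ consist of the vertices in $A$ and their neighbors in $\Gamma$.

\begin{theorem}\label{thm:formula}
For every Coxeter element $c$, we have
\[\II_c(q)=\sum_{A}(-q)^{|A|}\mu(S\setminus\overline A),\]
where $A$ ranges over the antichains of $(S,\leq_c)$, including the empty one.
\end{theorem}

Now let $W=A_n$ be the symmetric group on $[n+1]$, with $s_i=(i\,\,i+1)$. A value $i\in\{2,\ldots,n\}$ is \dfn{lower} if $s_{i-1}\to s_i$, and it is \dfn{upper} otherwise. The values $1$ and $n+1$ are neither upper nor lower. We characterize $\Upsilon_c$ for every $c$ in Theorem~\ref{thm:orbit_general}.

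When $c$ is bipartite, upper and lower values alternate, and the answer is very rigid. Assume $n\geq 3$. A \dfn{domino} is a set $\{d,d+1\}$ with $d$ lower and $d+1$ upper. The values outside the dominoes form two \dfn{end pieces}. The bottom one is $\{1\}$ or $\{1,2\}$, and the top one is $\{n+1\}$ or $\{n,n+1\}$.

\begin{theorem}\label{thm:orbit_bipartite}
Let $c$ be a bipartite Coxeter element of $A_n$. Suppose that $n\geq 4$, or that $n=3$ and $2$ is lower. Then $\Upsilon_c$ consists of the permutations obtained by listing the dominoes and end pieces from largest to smallest, with each domino written in increasing order and each end piece written in any order. Consequently,
\[|\Upsilon_c|=\begin{cases}
2&\text{if $n$ is even;}\\
1&\text{if $n$ is odd and $c=(s_1s_3\cdots s_n)(s_2s_4\cdots s_{n-1})$;}\\
4&\text{if $n$ is odd and $c=(s_2s_4\cdots s_{n-1})(s_1s_3\cdots s_n)$.}
\end{cases}\]
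In the remaining case $c=s_2s_1s_3$ of rank $3$, we have $\Upsilon_c=\{3412,3421,4312\}$.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:basics} fixes notation and states the published results that we use. In Section~\ref{sec:image}, we encode the image of $\Pop_c$ by matchings of roots and prove Theorem~\ref{thm:formula}. Section~\ref{sec:extremal} compares Coxeter elements and proves Theorems~\ref{thm:extremal} and~\ref{thm:DE}. Section~\ref{sec:orbits} treats forward orbits and proves Theorem~\ref{thm:orbit_bipartite}.

\section{Basics}\label{sec:basics}

We let $W$ act in its geometric representation $V$, with invariant inner product $(\cdot,\cdot)$ scaled so that $(\beta,\beta)=2$ for every root $\beta$. The reflection with root $\beta$ is then $x\mapsto x-(x,\beta)\beta$. We identify each reflection with its positive root. For distinct $s,t\in S$, the simple roots satisfy $(\alpha_s,\alpha_t)<0$ if $s$ and $t$ are adjacent and $(\alpha_s,\alpha_t)=0$ otherwise. Write $[x]_s$ for the coefficient of $\alpha_s$ in $x\in V$.

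For $J\subseteq S$, the roots of $W_J$ are the roots in the span of $\{\alpha_s:s\in J\}$. We write $c|_J$ for the Coxeter element of $W_J$ obtained by restricting the orientation. All Coxeter elements of $W_J$ are conjugate in $W_J$ \cite[Section~3.16]{Humphreys}.

Let $\Inv(w)$ be the set of left inversions of $w$, so the right weak order is containment of inversion sets. The set of \dfn{cover reflections} of $w$ is $\Cov(w)=\{wsw^{-1}:s\in\Des(w)\}$. We call $w$ \dfn{sparse} if its right descents commute pairwise.

By \cite{ReadingSortable}, $\Camb_c$ is a sublattice of the weak order, there is a largest $c$-sortable element $\pi_c(w)$ weakly below each $w\in W$, and $\pi_c$ is a lattice homomorphism. This has the following standard consequence.

\begin{lemma}\label{lem:below}
For $x,y\in\Camb_c$, we have $y\leq\Pop_c(x)$ if and only if $\Inv(y)\subseteq\Inv(x)\setminus\Cov(x)$.
\end{lemma}

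\begin{proof}
Every $c$-sortable element strictly below $x$ lies weakly below $xs$, and hence weakly below $\pi_c(xs)$, for some $s\in\Des(x)$. Moreover, $x$ covers each $\pi_c(xs)$ in $\Camb_c$. Indeed, if $z$ is $c$-sortable and $\pi_c(xs)<z\leq x$, then $xs\vee z=x$, and applying $\pi_c$ gives $z=x$. Thus, $y\leq\Pop_c(x)$ if and only if $y\leq x$ and $y\leq xs$ for all $s\in\Des(x)$. Now use the identity $\Inv(xs)=\Inv(x)\setminus\{xsx^{-1}\}$.
\end{proof}

The reflection length $\ell_T(u)$ of $u\in W$ equals the codimension of its fixed space $\Fix(u)$ \cite{Carter}. The \dfn{noncrossing partitions} of $W$ are the elements of
\[\NC(W,c)=\{u\in W:\ell_T(u)+\ell_T(u^{-1}c)=n\}.\]
The polynomial $\mu(J)$ is the sum of $q^{\ell_T(u)}$ over all $u\in\NC(W_J,c|_J)$ with $u^2=e$. By conjugacy, it does not depend on $c$. It is multiplicative over the connected components of $J$, and $\mu(\emptyset)=1$.

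\begin{theorem}[{\cite[Theorem~6.1]{ReadingClusters}}]\label{thm:Reading}
There is a bijection $\nc_c\colon\Camb_c\to\NC(W,c)$ such that $\nc_c(w)$ is the product of the elements of $\Cov(w)$ in some order.
\end{theorem}

We need two results of Barnard, Defant, and Hanson.

\begin{theorem}[{\cite{BDH}}]\label{thm:BDH}
Let $w\in\Camb_c$.
\begin{enumerate}[(i)]
\item We have $w\in\Pop_c(\Camb_c)$ if and only if $w$ is sparse and $\Inv(w)\cap\Inv(c^{-1})=\emptyset$.
\item If $w$ is sparse, then $\Pop_c(w)$ agrees with the image of $w$ under the pop-stack operator of the weak order. That is, $\Pop_c(w)=w\prod_{s\in\Des(w)}s$.
\end{enumerate}
\end{theorem}

The next lemma allows us to test the boundary condition in part (i) on cover reflections alone.

\begin{lemma}\label{lem:boundary}
An element $w\in\Camb_c$ lies in $\Pop_c(\Camb_c)$ if and only if $w$ is sparse and $\Cov(w)\cap\Inv(c^{-1})=\emptyset$.
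\end{lemma}

\begin{proof}
Suppose $w$ is sparse. By Theorem~\ref{thm:BDH}(ii), each descent accounts for the loss of a single inversion, so $\Inv(w)=\Cov(w)\sqcup\Inv(\Pop_c(w))$. The second set is disjoint from $\Inv(c^{-1})$ by Theorem~\ref{thm:BDH}(i), applied to $\Pop_c(w)$. Hence, $\Inv(w)\cap\Inv(c^{-1})=\Cov(w)\cap\Inv(c^{-1})$, and the claim follows from Theorem~\ref{thm:BDH}(i).
\end{proof}

\section{The Image of $\Pop$}\label{sec:image}

Apart from the final proof of Theorem~\ref{thm:formula}, nothing in this section requires $W$ to be irreducible. We may therefore apply its lemmas to the subgroups $W_J$.

\subsection{Matchings}
Write $c=s_1\cdots s_n$, where the indices now refer to the order of the letters in $c$. Define the \dfn{boundary roots} by
\[\rho_{s_i}=s_ns_{n-1}\cdots s_{i+1}\alpha_{s_i}.\]
These are the $n$ elements of $\Inv(c^{-1})$. Let $\omega_s\in V$ satisfy $(x,\omega_s)=[x]_s$ for all $x$. Since $t\omega_s=\omega_s$ for $t\in S\setminus\{s\}$ and $s\omega_s=\omega_s-\alpha_s$, we have $(1-c^{-1})\omega_s=\rho_s$. Telescoping the difference $\alpha_{s_i}-s_n\cdots s_{i+1}\alpha_{s_i}$ gives
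\begin{equation}\label{eq:telescope}
\alpha_s=\rho_s+\sum_{t:\,s\to t}(\alpha_s,\alpha_t)\rho_t.
\end{equation}
Thus, the boundary roots form a basis, so $1-c^{-1}$ and $1-c$ are invertible. Let
\[E_c(x,y)=((1-c)^{-1}x,y).\]
This is the Euler form used by Reading and Speyer \cite{ReadingSpeyer}. Its connection with noncrossing partitions comes from work of Brady and Watt \cite{BradyWatt}. We include proofs of the properties that we need.

\begin{lemma}\label{lem:Euler}
Let $x,y\in V$ and $s,t\in S$.
\begin{enumerate}[(i)]
\item We have $E_c(x,y)+E_c(y,x)=(x,y)$.
\item If $g\in W$ and $c'=gcg^{-1}$, then $E_{c'}(gx,gy)=E_c(x,y)$.
\item We have $E_c(x,\rho_s)=[x]_s$.
\item For $J\subseteq S$, the restriction of $E_c$ to the span of $\{\alpha_s:s\in J\}$ is $E_{c|_J}$.
\item We have $[\rho_s]_t\neq 0$ if and only if $s\leq_c t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjoint of $(1-c)^{-1}$ is $(1-c^{-1})^{-1}=1-(1-c)^{-1}$. This proves (i). It also proves (iii), because $(1-c^{-1})^{-1}\rho_s=\omega_s$. Part (ii) is immediate from the definition.

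By (iii) and \eqref{eq:telescope}, the number $E_c(\alpha_t,\alpha_s)$ is $1$ if $t=s$, is $(\alpha_s,\alpha_t)$ if $s\to t$, and is $0$ otherwise. This proves (iv). Finally, \eqref{eq:telescope} expresses $\rho_s$ as $\alpha_s$ plus a combination, with positive coefficients, of the roots $\rho_t$ with $s\to t$. Part (v) follows by downward induction in $(S,\leq_c)$.
\end{proof}

\begin{definition}
A \dfn{$c$-matching} is a set $\MM$ of positive roots such that $E_c(\beta,\gamma)=E_c(\gamma,\beta)=0$ for all distinct $\beta,\gamma\in\MM$.
\end{definition}

By Lemma~\ref{lem:Euler}(i), the roots in a $c$-matching are pairwise orthogonal.

\begin{lemma}\label{lem:matching}
The map $w\mapsto\Cov(w)$ is a bijection from the sparse elements of $\Camb_c$ to the $c$-matchings. Moreover, $\sum_{\MM}q^{|\MM|}=\mu(S)$, where $\MM$ ranges over the $c$-matchings.
\end{lemma}

\begin{proof}
Let $\beta_1,\ldots,\beta_k$ be pairwise orthogonal positive roots, and let $u$ be the product of their reflections. Then $\ell_T(u)=k$, and $(1-u)x=\sum_j(x,\beta_j)\beta_j$. A vector $x$ lies in $\Fix(u^{-1}c)$ if and only if $(1-c)x=(1-u)x$. Hence, $\Fix(u^{-1}c)$ is contained in the span of the $k$ independent vectors $x_i=(1-c)^{-1}\beta_i$.

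Now, $u\in\NC(W,c)$ if and only if $\dim\Fix(u^{-1}c)=k$, which happens if and only if every $x_i$ is fixed by $u^{-1}c$. The latter condition says that $\beta_i=\sum_jE_c(\beta_i,\beta_j)\beta_j$ for all $i$. As $E_c(\beta_i,\beta_i)=1$, we conclude that $u\in\NC(W,c)$ if and only if $\{\beta_1,\ldots,\beta_k\}$ is a $c$-matching.

By Theorem~\ref{thm:Reading}, $\nc_c(w)$ is conjugate to a Coxeter element of $W_{\Des(w)}$. An irreducible group of rank at least $2$ has Coxeter number at least $3$, so $\nc_c(w)^2=e$ if and only if $w$ is sparse. In that case, $\Cov(w)$ consists of orthogonal roots, so it is a $c$-matching of size $\ell_T(\nc_c(w))$. It determines $\nc_c(w)$, and hence it determines $w$.

Conversely, the product of the reflections in a $c$-matching $\MM$ is $\nc_c(w)$ for some sparse $w$. Both $\MM$ and $\Cov(w)$ are bases of the $(-1)$-eigenspace of $\nc_c(w)$. The only roots in this space are $\pm w\alpha_s$ for $s\in\Des(w)$, so $\MM=\Cov(w)$. This proves the first claim, and the second follows because $\nc_c$ is a bijection.
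\end{proof}

\subsection{Switching On the Boundary}
The next lemma counts the matchings that violate a prescribed set of boundary conditions. The answer sees $c$ only through the order $\leq_c$.

\begin{lemma}\label{lem:link}
Let $A\subseteq S$. The sum of $q^{|\MM|}$ over all $c$-matchings $\MM$ containing $\{\rho_s:s\in A\}$ is $q^{|A|}\mu(S\setminus\overline A)$ if $A$ is an antichain of $(S,\leq_c)$, and it is $0$ otherwise.
\end{lemma}

\begin{proof}
By parts (iii) and (v) of Lemma~\ref{lem:Euler}, we have $E_c(\rho_s,\rho_t)\neq0$ whenever $s<_ct$. Thus, the sum is $0$ unless $A$ is an antichain, which we now assume.

Let $U$ be the set of vertices lying strictly above some element of $A$. Both $U$ and $A\cup U$ are upper sets, and $A\cap U=\emptyset$. We can therefore write $c=fag$, where $f$, $a$, and $g$ are products of the elements of $S\setminus(A\cup U)$, $A$, and $U$, respectively. The elements of $A$ commute, so $\rho_s=g^{-1}\alpha_s$ for all $s\in A$.

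Consider the Coxeter element $c'=gcg^{-1}=gfa$. By Lemma~\ref{lem:Euler}(ii), the map sending $\beta$ to the positive root among $\pm g\beta$ induces a bijection from $c$-matchings to $c'$-matchings. It sends $\rho_s$ to $\alpha_s$ for each $s\in A$.

For $s\in A$, the boundary root of $c'$ indexed by $s$ is $\alpha_s$. Hence, every positive root $\gamma$ satisfies
\[E_{c'}(\gamma,\alpha_s)=[\gamma]_s\quad\text{and}\quad E_{c'}(\alpha_s,\gamma)=(\alpha_s,\gamma)-[\gamma]_s.\]
If $[\gamma]_s=0$, then $(\alpha_s,\gamma)$ is a sum of nonpositive terms $[\gamma]_t(\alpha_s,\alpha_t)$, one for each neighbor $t$ of $s$. Therefore, both displayed quantities vanish if and only if $[\gamma]_t=0$ for all $t\in\overline{\{s\}}$.

Let $J=S\setminus\overline A$. Using Lemma~\ref{lem:Euler}(iv), we see that the $c'$-matchings containing $\{\alpha_s:s\in A\}$ are exactly the disjoint unions of this set with a $c'|_J$-matching. Applying Lemma~\ref{lem:matching} to $W_J$ completes the proof.
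\end{proof}

For $X\subseteq J\subseteq S$, let $\Phi(J,X)$ be the sum of $q^{|\MM|}$ over all $c|_J$-matchings $\MM$ that contain none of the boundary roots of $c|_J$ indexed by $X$. Applying Lemma~\ref{lem:link} to $W_J$ and using inclusion--exclusion, we obtain
\begin{equation}\label{eq:Phi}
\Phi(J,X)=\sum_{A}(-q)^{|A|}\mu(J\setminus\overline A),
\end{equation}
where $A$ ranges over the subsets of $X$ that are antichains for $c|_J$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Lemmas~\ref{lem:boundary} and~\ref{lem:matching} show that $\II_c(q)=\Phi(S,S)$. Now apply \eqref{eq:Phi}.
\end{proof}

Since $c$ and $c^{-1}$ have the same antichains, Theorem~\ref{thm:formula} implies that
\begin{equation}\label{eq:reverse}
\II_c=\II_{c^{-1}}.
\end{equation}

If $W_J$ has type $A_j$, then $\mu(J)$ counts the noncrossing partitions of $[j+1]$ with all blocks of size at most $2$, according to the number of blocks of size $2$. Its value at $q=1$ is the Motzkin number $M_{j+1}$, where $M_0,M_1,M_2,\ldots=1,1,2,4,9,21,\ldots$.

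\begin{example}
In type $A_4$, we have $\mu(S)=1+10q+10q^2$, and the singleton antichains contribute $-q(4+8q)$. Each antichain $A$ of size $2$ has $\overline A=S$, so it contributes $q^2$. The orientations
\[1\to2\to3\to4,\qquad 1\to2\to3\leftarrow4,\qquad 1\to2\leftarrow3\to4\]
have $0$, $2$, and $3$ such antichains. Their polynomials $\II_c(q)$ are therefore $1+6q+2q^2$, $1+6q+4q^2$, and $1+6q+5q^2$.
\end{example}

\section{Extremal Coxeter Elements}\label{sec:extremal}

The sum in Theorem~\ref{thm:formula} alternates in sign, so having more antichains does not obviously give a larger image. We will find a move on orientations for which the new terms can be regrouped into products of counting polynomials.

\subsection{Reversing a Leg}
A \dfn{leg} at a vertex $v$ is a path $v=b_0,b_1,\ldots,b_\ell$ in $\Gamma$, with $\ell\geq1$, such that $\{b_1,\ldots,b_\ell\}$ is a connected component of $\Gamma-v$.

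\begin{proposition}\label{prop:leg}
Let $v$ be a vertex of degree at least $2$, and let $b_0,\ldots,b_\ell$ be a leg at $v$. Suppose that $v\to b_1$ in $c$ and that all other edges at $v$ point toward $v$. Let $c'$ be obtained from $c$ by reversing every edge of the leg. Then $F(c')=F(c)\setminus\{v\}$, and $\II_c\prec\II_{c'}$.
\end{proposition}

\begin{proof}
The vertex $v$ is a sink of $c'$. At every other vertex, either all incident edges are reversed or none are. This proves the first claim.

Let $C=S\setminus\{b_0,\ldots,b_\ell\}$, and let $U=\{u\in C:u<_cv\}$. The set $U$ is nonempty. Let $r\geq1$ be maximal such that $b_0\to b_1\to\cdots\to b_r$ in $c$.

Two vertices that both lie in $C\cup\{v\}$, or that both lie on the leg, are comparable for $c$ if and only if they are comparable for $c'$. Now take $u\in C$ and $j\geq1$. The vertices $u$ and $b_j$ are comparable for $c$ if and only if $u\in U$ and $j\leq r$. They are never comparable for $c'$, because $v$ is a sink of $c'$. Thus, every antichain for $c$ is an antichain for $c'$. The additional antichains for $c'$ are those that meet both $U$ and the chain $\{b_1,\ldots,b_r\}$.

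For $1\leq j\leq r$, define
\[L_j=C\cup\{b_i:0\leq i\leq j-2\},\qquad R_j=\{b_i:j+2\leq i\leq\ell\},\]
and let $Z_j$ be the set of elements of $R_j$ that are incomparable with $b_j$. The vertex $b_j$ is comparable with each of $b_0,\ldots,b_{j-1}$, and also with $b_{j+1}$ if the latter exists. Hence, the additional antichains are exactly the sets
\[A=A'\sqcup\{b_j\}\sqcup A'',\]
where $1\leq j\leq r$, the set $A'\subseteq C$ is an antichain that meets $U$, and the set $A''\subseteq Z_j$ is an antichain.

A directed path between two vertices of $C$ cannot pass through $v$, so it stays in $C$. Similarly, a path between two vertices of $R_j$ stays in $R_j$. We may therefore test whether $A'$ and $A''$ are antichains using $c|_{L_j}$ and $c|_{R_j}$, respectively.

We have $S\setminus\overline{\{b_j\}}=L_j\sqcup R_j$, and there are no edges between $L_j$ and $R_j$. In addition, $\overline{A'}\cap R_j=\overline{A''}\cap L_j=\emptyset$. Consequently,
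\[\mu(S\setminus\overline A)=\mu(L_j\setminus\overline{A'})\,\mu(R_j\setminus\overline{A''}).\]
By \eqref{eq:Phi}, the sum of $(-q)^{|A'|}\mu(L_j\setminus\overline{A'})$ over all choices of $A'$ is $\Phi(L_j,C)-\Phi(L_j,C\setminus U)$. The analogous sum over all choices of $A''$ is $\Phi(R_j,Z_j)$. The vertex $b_j$ contributes a factor of $-q$, so Theorem~\ref{thm:formula} yields
\begin{equation}\label{eq:difference}
\II_{c'}(q)-\II_c(q)=q\sum_{j=1}^r\bigl(\Phi(L_j,C\setminus U)-\Phi(L_j,C)\bigr)\,\Phi(R_j,Z_j).
\end{equation}
The difference in parentheses counts the $c|_{L_j}$-matchings that contain a boundary root indexed by $U$ but none indexed by $C\setminus U$. It therefore has nonnegative coefficients, and its coefficient of $q$ is $|U|$. The polynomial $\Phi(R_j,Z_j)$ has nonnegative coefficients and constant term $1$. Hence, \eqref{eq:difference} has nonnegative coefficients, and its coefficient of $q^2$ is $r|U|>0$.
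\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
By the classification of finite Coxeter groups, $\Gamma$ has at most one vertex of degree $3$ and none of larger degree. Let $v\in F(c)$. If $v$ has degree $2$, then there is a leg at $v$, and one of the two edges at $v$ points toward $v$ while the other points away. If $v$ has degree $3$, then there are three legs at $v$, and one of the three edges at $v$ disagrees in direction with the other two. In either case, Proposition~\ref{prop:leg} applies at $v$ to $c$ or to $c^{-1}$. In view of \eqref{eq:reverse}, there is a Coxeter element $\widetilde c$ such that
\[F(\widetilde c)=F(c)\setminus\{v\}\quad\text{and}\quad\II_c\prec\II_{\widetilde c}.\]

Repeating this step, we eventually reach a bipartite Coxeter element. The only bipartite Coxeter elements are $c^\times$ and its inverse, so (i) follows from \eqref{eq:reverse}.

If $\Gamma$ is a path, then $F(c')$ determines $c'$ up to inversion. Removing the elements of $F(c)\setminus F(c')$ one at a time thus shows that $\II_c\prec\II_{c'}$ whenever $F(c')\subsetneq F(c)$. The linear Coxeter elements are those for which $F$ contains every vertex of degree $2$, so (ii) follows.
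\end{proof}

\subsection{The Minimum in Types $D$ and $E$}
We use the Motzkin recurrence in the form
\begin{equation}\label{eq:Motzkin}
M_{d+1}-M_d=\sum_{r=1}^dM_{r-1}M_{d-r}.
\end{equation}
The Motzkin numbers are weakly increasing. For $d\geq1$, the right-hand side is therefore at least $M_{d-1}+\sum_{r=1}^{d-1}M_{r-1}M_{d-1-r}=M_d$, so $M_{d+1}\geq2M_d$.

\begin{proof}[Proof of Theorem~\ref{thm:DE}]
Let $c$ minimize $\II_c(1)$. Suppose some vertex $v$ of degree at least $2$ is a source or a sink. By \eqref{eq:reverse}, we may assume it is a sink. Reversing a leg at $v$ then decreases $\II_c(1)$ by Proposition~\ref{prop:leg}, which is a contradiction. Hence, $F(c)$ contains every vertex that is not a leaf. Up to inversion, $c$ directs one leg toward the branch vertex and the other two legs away from it.

Say the incoming leg has $a$ edges and the outgoing legs have $b$ and $d$ edges, where $b\leq d$. The antichains with more than one element are the pairs $\{s,t\}$ consisting of one non-branch vertex from each outgoing leg. The smaller antichains contribute an amount that is independent of $c$. By Theorem~\ref{thm:formula}, it suffices to minimize
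\[\sigma=\sum_{\{s,t\}}\mu\bigl(S\setminus\overline{\{s,t\}}\bigr)\big|_{q=1}.\]

Let $t$ lie on the leg with $d$ edges, at distance $r$ from the branch vertex. If $b=1$, then $S\setminus\overline{\{s,t\}}$ is a disjoint union of paths with $a$, $\max(r-2,0)$, and $\max(d-r-1,0)$ vertices. By \eqref{eq:Motzkin},
\[\sigma=M_{a+1}\sum_{r=1}^dM_{r-1}M_{d-r}=M_{a+1}(M_{d+1}-M_d).\]

If $b>1$, then $W$ has type $E$, with $a=1$, $b=2$, and $d\in\{2,3,4\}$. The pairs in which $s$ is adjacent to the branch vertex contribute $2(M_{d+1}-M_d)$, as above. If $s$ is the leaf, then the pair contributes $2M_{d-1}$ when $r=1$. When $r\geq2$, it contributes $M_{r+1}M_{d-r}$, since the component containing the branch vertex is a path with $r$ vertices. Thus,
\[\sigma=2(M_{d+1}-M_d)+2M_{d-1}+\sum_{r=2}^dM_{r+1}M_{d-r}.\]

In type $D_n$, let $\ell=n-3$. The choice $a=\ell$ gives $\sigma=M_{\ell+1}$, and the choice $a=1$ gives $\sigma=2(M_{\ell+1}-M_\ell)\geq M_{\ell+1}$. In type $E$, the values of $\sigma$ are as follows.
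\[\begin{array}{c|cccc}
 & a=1&a=2&a=3&a=4\\\hline
E_6&10&8&&\\
E_7&27&20&18&\\
E_8&70&48&&42
\end{array}\]
In every case, the largest value of $a$ attains the minimum.
\end{proof}

\section{Forward Orbits of Maximum Size}\label{sec:orbits}

In this section, $W=A_n$ with $n\geq2$, and $N=n+1$. We write permutations in one-line notation. An inversion of $x$ is a pair $(b,a)$ of values such that $b>a$ and $b$ precedes $a$ in $x$. It is a cover reflection when $b$ immediately precedes $a$. By \cite{ReadingClusters}, a permutation is $c$-sortable if and only if it contains neither of the following \dfn{forbidden} subsequences:
\[u\,b\,a\quad\text{with $u$ upper and $a<u<b$},\qquad\qquad b\,a\,d\quad\text{with $d$ lower and $a<d<b$}.\]

\subsection{Ranks}
A \dfn{block} of a permutation $y$ is a pair $(P,Q)$ of nonempty sets of values such that $P\times Q\subseteq\Inv(y)$. The \dfn{rank} $\rk(y)$ is the maximum of $|P|+|Q|-1$ over all blocks of $y$, with the convention $\rk(e)=0$. The next proof uses threshold projections, a standard tool for pop-stack sorting that goes back to Ungar \cite{Ungar} (see also \cite{Shen}).

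\begin{proposition}\label{prop:rank}
If $x\in\Camb_c$ and $x\neq e$, then $|\Orb_c(x)|=\rk(\Pop_c(x))+2$.
\end{proposition}

\begin{proof}
All elements in the image of $\Pop_c$ are sparse. It thus suffices to prove that $\rk(\Pop_c(y))=\rk(y)-1$ for every sparse $y\in\Camb_c\setminus\{e\}$.

For $k\in[n]$, call a value \emph{large} if it exceeds $k$ and \emph{small} otherwise. Let $D_k(y)$ be the set of pairs $(i,j)$ such that the $i$-th large entry from the left precedes the $j$-th small entry from the right. This set is a Young diagram. A cell $(i,j)\in D_k(y)$ yields a block with $|P|=i$ and $|Q|=j$. Conversely, a block $(P,Q)$ yields the cell $(|P|,|Q|)$ of $D_{\max Q}(y)$. Hence, $\rk(y)$ is the maximum of $i+j-1$ over all cells of all of these diagrams.

A cell of $D_k(y)$ is a removable corner if and only if its two entries are adjacent in $y$. By Theorem~\ref{thm:BDH}(ii), $\Pop_c$ swaps every adjacent decreasing pair in $y$, and these pairs are disjoint. Swapping two large entries or two small entries does not affect the diagram. It follows that $D_k(\Pop_c(y))$ is obtained from $D_k(y)$ by deleting all removable corners.

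In a nonempty Young diagram, every cell maximizing $i+j-1$ is a removable corner. If $(i,j)\neq(1,1)$ is such a cell, then $(i-1,j)$ or $(i,j-1)$ is a cell that is not a removable corner. Thus, the deletion lowers the maximum by exactly $1$, where we take the maximum of the empty diagram to be $0$.
\end{proof}

Let $(P,Q)$ be a block of $\Pop_c(x)$. By Lemma~\ref{lem:below}, all of $P$ precedes all of $Q$ in $x$, and the last entry of $P$ is not adjacent to the first entry of $Q$. Hence, $|P|+|Q|\leq N-1$. The Coxeter number of $A_n$ is $N$, so Proposition~\ref{prop:rank} shows that
\begin{equation}\label{eq:Upsilon}
x\in\Upsilon_c\quad\Longleftrightarrow\quad\text{$\Pop_c(x)$ has a block $(P,Q)$ with $|P|+|Q|=N-1$.}
\end{equation}

\subsection{The Characterization}
We now translate \eqref{eq:Upsilon} into conditions on $x$ itself.

\begin{theorem}\label{thm:orbit_general}
Let $c$ be a Coxeter element of $A_n$, and let $x\in\Camb_c$. Then $x\in\Upsilon_c$ if and only if there is some $k\in[n]$ such that $x$ is a concatenation $x^+x^-$, where $x^-$ is a permutation of $[k]$, and the following conditions hold.
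\begin{enumerate}[(i)]
\item Each upper value in $x^+$ is immediately preceded by a smaller value, and each lower value in $x^-$ is immediately followed by a larger value.
\item The last entry of $x^+$ is greater than $k+1$ and is not lower, or the first entry of $x^-$ is less than $k$ and is not upper.
\end{enumerate}
\end{theorem}

\begin{proof}
Reversing a permutation and replacing each value $i$ by $N+1-i$ defines an automorphism of the weak order. It exchanges the two kinds of forbidden subsequences, so it maps $\Camb_c$ isomorphically onto another Cambrian lattice. It also exchanges the two halves of (i) and the two alternatives in (ii). We will use this symmetry in both directions of the proof.

We will also use the following observation. If a $c$-sortable permutation has the form $x^+x^-$ with $x^-$ a permutation of $[k]$, then
\begin{equation}\label{eq:forced}
\begin{gathered}
\text{each upper value in $x^+$ comes after all larger values, and}\\
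\text{each lower value in $x^-$ comes before all smaller values.}
\end{gathered}
\end{equation}
Otherwise, there would be a forbidden subsequence $u\,b\,1$ or $N\,a\,d$.

First, suppose $x\in\Upsilon_c$, and let $y=\Pop_c(x)$. Choose a block $(P,Q)$ as in \eqref{eq:Upsilon}, and let $m$ be the unique value outside $P\cup Q$. Then $x$ lists the elements of $P$, then $m$, and then the elements of $Q$. Let $b_*\in P$ and $a_*\in Q$ be the neighbors of $m$ in $x$. By Lemma~\ref{lem:below}, two values that are adjacent in $x$ appear in increasing order in $y$.

Suppose that $\max Q<m<\min P$. Then $m$ is upper or lower. If it is upper, then $y$ contains the forbidden subsequence $m\,b_*\,a_*$. If it is lower, then $y$ contains the forbidden subsequence $b_*\,a_*\,m$. Therefore, $m>\min P$ or $m<\max Q$. By symmetry, we may assume $m>\min P$. Setting $k=|Q|$, we find that $Q=[k]$, that $k+1\in P$, and that $x=x^+x^-$, where $x^+$ ends in $m>k+1$.

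If $m$ were lower, then we would have $N\in P$, and $y$ would contain the forbidden subsequence $N\,a_*\,m$. This proves (ii).

Next, let $u>k$ be upper. By \eqref{eq:forced}, $u$ is not the first entry of $x$. Let $b$ be the entry immediately before it, and note that $b\in P$. If $b>u$, then $y$ contains the forbidden subsequence $u\,b\,a_*$. Hence, $b<u$. Similarly, a lower value $d\leq k$ is not the last entry of $x$, and the entry $a$ immediately after it lies in $Q$. If $a<d$, then $y$ contains the forbidden subsequence $b_*\,a\,d$. This proves (i).

For the converse, suppose that $x=x^+x^-$ satisfies (i) and (ii). By symmetry, we may assume that the last entry $m$ of $x^+$ is greater than $k+1$ and is not lower. Thus, $m$ is upper or $m=N$. Let $P=\{k+1,\ldots,N\}\setminus\{m\}$ and $Q=[k]$. Let $z$ be the permutation that lists, in this order,
\begin{itemize}
\item the non-upper elements of $P$ in increasing order;
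\item the upper elements of $P$ in decreasing order;
\item the lower elements of $Q$ in decreasing order;
\item the non-lower elements of $Q$ in increasing order;
\item the value $m$.
\end{itemize}

We claim that $z$ is $c$-sortable. The only larger value that can follow an upper value in $P\cup\{m\}$ is $m$, which is the last entry. An upper value in $Q$ is followed only by larger values. Hence, there is no forbidden subsequence of the first kind. A lower value in $P$ is preceded only by smaller values, and a lower value in $Q$ is preceded only by larger values. Hence, there is none of the second kind either.

The inversions of $z$ are of three types:
\begin{itemize}
\item the pairs in $P\times Q$;
\item the pairs $(b,u)$ with $u>k$ upper, $b\in P$, and $b>u$;
\item the pairs $(d,a)$ with $d\leq k$ lower and $a<d$.
\end{itemize}
Pairs of the first type are inversions of $x$, and they are not cover reflections of $x$ because $m$ lies between their entries. Pairs of the other two types are inversions of $x$ by \eqref{eq:forced}, and they are not cover reflections of $x$ by (i). Lemma~\ref{lem:below} now gives $z\leq\Pop_c(x)$. Therefore, $(P,Q)$ is a block of $\Pop_c(x)$, and $x\in\Upsilon_c$ by \eqref{eq:Upsilon}.
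\end{proof}

\begin{example}
Let $c=s_1s_2\cdots s_n$, so that all of $2,\ldots,n$ are lower. Condition (i) forces $k=1$, and condition (ii) then says that $x$ ends in $N\,1$. The preceding entries can form any $312$-avoiding permutation of $\{2,\ldots,n\}$. Thus, $|\Upsilon_c|$ is the $(n-1)$-st Catalan number, in agreement with \cite{DefantMeeting}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:orbit_bipartite}]
Let $c$ be bipartite, and let $n\geq3$. Suppose $x\in\Upsilon_c$, and write $x=x^+x^-$ as in Theorem~\ref{thm:orbit_general}.

Consider an upper value $u>k$. The entry immediately before $u$ is smaller than $u$ and greater than $k$. By \eqref{eq:forced}, this entry is not upper, so it is lower. In particular, $k+1$ is not upper, and the upper values in $x^+$ are $k+2,k+4,\ldots$. Distinct entries have distinct predecessors, so induction on $u$ shows that each upper value $u>k$ is immediately preceded by $u-1$. Symmetrically, $k$ is not lower, and each lower value $d\leq k$ is immediately followed by $d+1$.

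It follows that $k$ and $k+1$ do not lie in the same domino or end piece, and that each domino occupies two consecutive positions in increasing order. By \eqref{eq:forced}, each domino in $x^+$ comes after all larger values, and each domino in $x^-$ comes before all smaller values. Hence, $x$ lists the dominoes and end pieces from largest to smallest.

Conversely, let $x$ be such a listing. No upper value is followed by a larger value, and no lower value is preceded by a smaller value, so $x$ is $c$-sortable. Unless $c=s_2s_1s_3$, there is a domino $\{d,d+1\}$. Take $k=d-1$. Every upper value greater than $k$ and every lower value at most $k$ lies in a domino, so condition (i) of Theorem~\ref{thm:orbit_general} holds. The last entry of $x^+$ is the upper value $k+2$, so condition (ii) holds as well. Thus, $x\in\Upsilon_c$.

The bottom end piece has two elements exactly when $2$ is upper, and the top end piece has two elements exactly when $n$ is lower. Since upper and lower values alternate, the stated formula for $|\Upsilon_c|$ follows.

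Finally, if $c=s_2s_1s_3$, then the end pieces are $\{1,2\}$ and $\{3,4\}$, and we must have $k=2$. Condition (i) is vacuous, and condition (ii) excludes only $4321$ from the four listings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AjranDefant}
K. Ajran and C. Defant. The pop-stack operator on ornamentation lattices. arXiv:2501.10311.

\bibitem{BDH}
E. Barnard, C. Defant, and E. J. Hanson. Pop-stack operators for torsion classes and Cambrian lattices. arXiv:2312.03959.

\bibitem{BradyWatt}
T. Brady and C. Watt. A partial order on the orthogonal group. \emph{Comm. Algebra}, {\bf 30} (2002), 3749--3754.

\bibitem{Carter}
R. W. Carter. Conjugacy classes in the Weyl group. \emph{Compositio Math.}, {\bf 25} (1972), 1--59.

\bibitem{ChoiSun}
Y. Choi and N. Sun. The image of the Pop operator on various lattices. \emph{Adv. Appl. Math.}, {\bf 154} (2024).

\bibitem{DefantMeeting}
C. Defant. Meeting covered elements in $\nu$-Tamari lattices. \emph{Adv. Appl. Math.}, {\bf 134} (2022).

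\bibitem{Semidistrim}
C. Defant and N. Williams. Semidistrim lattices. \emph{Forum Math. Sigma}, {\bf 11} (2023).

\bibitem{Hong}
L. Hong. The pop-stack-sorting operator on Tamari lattices. \emph{Adv. Appl. Math.}, {\bf 139} (2022).

\bibitem{Humphreys}
J. E. Humphreys. \emph{Reflection Groups and Coxeter Groups}. Cambridge University Press, 1990.

\bibitem{ReadingCambrian}
N. Reading. Cambrian lattices. \emph{Adv. Math.}, {\bf 205} (2006), 313--353.

\bibitem{ReadingClusters}
N. Reading. Clusters, Coxeter-sortable elements and noncrossing partitions. \emph{Trans. Amer. Math. Soc.}, {\bf 359} (2007), 5931--5958.

\bibitem{ReadingSortable}
N. Reading. Sortable elements and Cambrian lattices. \emph{Algebra Universalis}, {\bf 56} (2007), 411--437.

\bibitem{ReadingSpeyer}
N. Reading and D. E. Speyer. Sortable elements in infinite Coxeter groups. \emph{Trans. Amer. Math. Soc.}, {\bf 363} (2011), 699--761.

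\bibitem{Shen}
E. Shen. Tighter bounds on the expected absorbing time of Ungarian Markov chains. arXiv:2405.11728.

\bibitem{Ungar}
P. Ungar. $2N$ noncollinear points determine at least $2N$ directions. \emph{J. Combin. Theory Ser. A}, {\bf 33} (1982), 343--347.

\end{thebibliography}
\end{document}
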